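\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\C}{\mathbb{C}}

\title{A Short Proof of the Decomposition of the Laplacian\\ on Family Preserving Metric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Breuer and Levi proved that the Laplacian on a locally balanced family preserving metric graph is a direct sum of one-dimensional operators, one for each summand in a decomposition of the discrete Laplacian. We give a short and self-contained proof. After a change of normalization, the discrete basis vectors fit together into locally constant functions on spherical shells. The theorem follows by expanding in these functions.
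\end{abstract}

\section{Introduction}

The spectral theory of Schr\"odinger operators is best understood in one dimension, so graphs on which such operators split into one-dimensional pieces are a valuable source of examples. This is true both for discrete graphs and for metric graphs, where the edges are intervals and the operator is a second derivative subject to conditions at the vertices. For background on the latter see \cite{BK}.

For radial metric trees the splitting is due to Naimark and Solomyak \cite{NS,Sol} and to Carlson \cite{Ca}. A version for tree-like graphs appears in \cite{HP}, and discrete trees are treated in \cite{AF,Br}. Breuer and Keller \cite{BrKe} extended the discrete decomposition to a class of graphs with cycles, which includes the \emph{family preserving} graphs. Breuer and Levi \cite{BL} then showed how to turn the discrete decomposition of a family preserving graph into a decomposition of the corresponding metric graph. Independently, Kostenko and Nicolussi \cite{KN} decomposed the Laplacian on radially symmetric metric antitrees, using explicit bases.

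As far as we know, the argument in \cite{BL} is the only existing proof of the general theorem. It relies on eleven auxiliary statements about automorphisms, path counts, eigenvectors of path counting operators, and projections. The vertex conditions are then verified case by case, and the one-dimensional operators are found by a further computation.

Our purpose is to replace all of this by one observation. If counting measures are normalized to have total mass one, then consecutive vectors in each discrete cyclic subspace take \emph{the same value at the two ends of every edge}, up to a choice of phases. They therefore glue to a single locally constant function on a spherical shell. The reason is simply that a unit vector orthogonal to all but one member of an orthonormal basis is a multiple of that member. The glued functions give an orthonormal basis at every distance from the root, and in this basis both the second derivative and the vertex conditions are diagonal. Orthogonality, completeness, reduction and the form of the one-dimensional operators are obtained together.

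\begin{rem}
The theorem, the subspaces appearing in it, the notion of local balance and the idea of starting from the discrete decomposition all belong to \cite{BL}. Expanding a function level by level, with the number of points on a level as a weight, is common to \cite{NS,Sol,KN,BL}. What we add is the gluing argument of Lemma \ref{lem:glue} and its use in the rest of Section \ref{sec:proof}. No result of \cite{BL} is used. For a different approach to symmetry reduction, through group representations, see \cite{BBJL}.
\end{rem}

Section \ref{sec:def} contains the definitions and the statement of the theorem, and Section \ref{sec:proof} the proof. In Section \ref{sec:ex}, which is not needed for the proof, we read off the multiplicities of the components and compare with trees and antitrees. The discrete decomposition of \cite{BrKe} is needed even to state the theorem. To keep the paper self-contained, we prove its existence in the appendix.

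\section{Definitions and Statement of the Main Result}\label{sec:def}

\subsection{The Setting}

Let $G$ be an infinite, connected, locally finite, simple graph with root $o$. Let $S_n$ be the set of vertices at combinatorial distance $n$ from $o$. We always assume that no edge joins two vertices of the same sphere $S_n$. The set of edges between $S_n$ and $S_{n+1}$ is denoted by $\cE_n$, and the endpoints of $e\in\cE_n$ by $e^-\in S_n$ and $e^+\in S_{n+1}$. A path is \emph{monotone} if it meets each sphere at most once, and $G_v$ is the set of vertices joined to $v$ by a monotone path (including $v$ itself). The discrete Laplacian is $\Delta_d\phi(v)=\sum_{u\sim v}(\phi(v)-\phi(u))$. We apply it only to finitely supported functions.

All automorphisms are assumed to fix $o$. The graph is \emph{spherically symmetric} if they act transitively on every sphere.

\begin{defn}[\cite{BrKe}]\label{def:fp}
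$G$ is \emph{family preserving} if the following holds for all $n$ and all $u,v\in S_n$. Whenever $u$ and $v$ have a common neighbor in $S_{n+1}$ (respectively $S_{n-1}$), some automorphism maps $u$ to $v$ and fixes pointwise every $S_m$ with $m>n$ (respectively $m<n$).
\end{defn}

\begin{defn}[\cite{BL}]
$G$ is \emph{locally balanced} if $|\cE_n|\in\{|S_n|,|S_{n+1}|\}$ for every $n$.
\end{defn}

Give all the edges in $\cE_n$ a common length $l_n$, with $\inf_n l_n>0$. The resulting metric graph $\Gamma$ is called family preserving, or locally balanced, if $G$ is. Write $|x|$ for the distance from $x\in\Gamma$ to $o$, and set
\[
t_n=l_0+\dots+l_{n-1},\qquad \Gamma_t=\{x\in\Gamma:|x|=t\},\qquad g(t)=|\Gamma_t|.
\]
Thus $\Gamma_{t_n}=S_n$, while for $t_n<t<t_{n+1}$ we identify $\Gamma_t$ with $\cE_n$. Derivatives are taken along edges, in the direction away from the root.

The Laplacian $\Delta$ is the self-adjoint operator in $L^2(\Gamma)$ associated with the form $\int_\Gamma|f'|^2$, defined on continuous, edgewise $H^1$ functions with $f,f'\in L^2(\Gamma)$ and $f(o)=0$. As in \cite{BL}, we use the standard description of this operator\footnote{See \cite[Theorem 1.4.19]{BK}. The description follows by integration by parts. Indeed, $\inf l_n>0$ gives $\|f'\|_{L^2(e)}\le C(\|f\|_{L^2(e)}+\|f''\|_{L^2(e)})$ with $C$ independent of $e$, and cutoffs $\chi(|x|/R)$ show that compactly supported functions are dense in the form domain.}: $\Delta f=-f''$, and $f\in L^2(\Gamma)$ belongs to $D(\Delta)$ if and only if
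\begin{itemize}
\item[(D1)] $f$ is $H^2$ on every edge and $f''\in L^2(\Gamma)$;
\item[(D2)] $f$ is continuous and $f(o)=0$;
\item[(D3)] $K_f(v):=\sum_{e:\,e^-=v}(f|_e)'(v)-\sum_{e:\,e^+=v}(f|_e)'(v)$ vanishes at every vertex $v\ne o$.
\end{itemize}

\subsection{The Decomposition Theorem}

We start with the discrete objects from which the subspaces are built.

\begin{defn}
A \emph{discrete decomposition} of $G$ is a finite or countable orthogonal decomposition
\[
\ell^2(G)=\bigoplus_r H_r,\qquad H_r=\overline{\operatorname{span}}\{\phi_0^r,\Delta_d\phi_0^r,\Delta_d^2\phi_0^r,\dots\},\qquad\|\phi_0^r\|=1,
\]
with the following property. For each $r$ there is $n(r)\geq0$ such that the orthonormal vectors $\phi_k^r$, $0\le k<\dim H_r$, obtained from this spanning sequence by the Gram--Schmidt process satisfy $\operatorname{supp}\phi_k^r\subseteq S_{n(r)+k}$.
\end{defn}

\begin{thm}[Breuer--Keller \cite{BrKe}]\label{thm:discrete}
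A family preserving graph is spherically symmetric and has a discrete decomposition.
\end{thm}

This is proved in the appendix. In \cite{BL} the $\phi_0^r$ are also taken to be eigenvectors of certain path counting operators. We will not need this, so we fix an arbitrary discrete decomposition.

If $x$ is an interior point of an edge $e$, let $G_x=G_{e^-}\cap G_{e^+}$. For $v\in S_n$ and $t\notin\{t_0,t_1,\dots\}$, let $g_n(t)$ be the number of $x\in\Gamma_t$ with $v\in G_x$. By spherical symmetry it does not depend on $v$. Following \cite{BL}, for $x$ not a vertex and $n=n(r)$, define
\begin{equation}\label{eq:h}
h^r(x)=\frac{1}{\sqrt{g_n(|x|)\,|G_x\cap S_n|}}\sum_{v\in G_x\cap S_n}\phi_0^r(v),
\qquad
P_rf(x)=h^r(x)\sum_{z\in\Gamma_{|x|}}f(z)\overline{h^r(z)},
\end{equation}
and let $F_r$ be the image of $L^2(\Gamma)$ under $P_r$.

Finally, we describe the one-dimensional operators. With the conventions $t_{-1}=0$ and $t_\infty=\infty$, put
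\[
a_r=t_{n(r)-1},\qquad b_r=t_{n(r)+\dim H_r},\qquad I_r=(a_r,b_r).
\]
Let $\Delta_r$ act in $L^2(I_r)$ as $y\mapsto-y''$ on each interval $(t_m,t_{m+1})\subseteq I_r$. Its domain consists of the $y\in L^2(I_r)$ that are $H^2$ on these intervals with $y''\in L^2(I_r)$, vanish at the finite endpoints of $I_r$, and satisfy
\begin{equation}\label{eq:match}
y(t_m+)=d_m\,y(t_m-),\qquad y'(t_m+)=d_m^{-1}\,y'(t_m-),\qquad d_m=\sqrt{|\cE_m|/|\cE_{m-1}|},
\end{equation}
at every $t_m\in I_r$.

\begin{thm}[Breuer--Levi \cite{BL}]\label{thm:main}
Let $\Gamma$ be a locally balanced family preserving metric graph with $\inf_n l_n>0$ and with no edges inside a sphere. Then:
\begin{itemize}
\item[(i)] $P_r$ is the orthogonal projection onto $F_r$, and $L^2(\Gamma)=\bigoplus_rF_r$.
\item[(ii)] $P_r(D(\Delta))\subseteq D(\Delta)$, and $P_r\Delta=\Delta P_r$ on $D(\Delta)$.
\item[(iii)] Functions in $F_r$ vanish outside $\{x:a_r<|x|<b_r\}$, and $\Delta|_{F_r}$ is unitarily equivalent to the operator $\Delta_r$ in $L^2(a_r,b_r)$.
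\end{itemize}
\end{thm}

\begin{rem}
This is the main theorem of \cite{BL} (Theorem 2.13 in the arXiv version), together with the description of the components in Section 4 of that paper. The statement there has $a_r\in(0,\infty)$. The value $0$ has to be allowed as well, since one of the $F_r$ is the space of all radial functions.
\end{rem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

For a finite set $X$ we equip $\C^X$ with the \emph{normalized} inner product
\[
(f_1,f_2)_X=\frac1{|X|}\sum_{x\in X}f_1(x)\overline{f_2(x)},
\]
and we keep $\langle\cdot,\cdot\rangle$ for the usual inner product of $\ell^2(G)$. Let $R_m=\{r:0\le m-n(r)<\dim H_r\}$, and define
\[
\psi_r(v)=\sqrt{|S_m|}\;\phi^r_{m-n(r)}(v)\qquad(v\in S_m,\ r\in R_m).
\]
The $\phi_k^r$ form an orthonormal basis of $\ell^2(G)$, and each is supported on one sphere. Hence $(\psi_r)_{r\in R_m}$ is an orthonormal basis of $\C^{S_m}$.

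Let $\Sigma_r\subseteq\Gamma$ be the open set formed by the spheres $S_m$ with $r\in R_m$ and the interiors of all edges that meet them. Apart from the root, it is the shell $\{x:|x|\in I_r\}$.

\subsection{Gluing the Discrete Basis}

\begin{lem}\label{lem:glue}
After the vectors $\phi_k^r$, $k\ge1$, are multiplied by suitable constants of modulus one, each $\psi_r$ extends to a locally constant function on $\Sigma_r$. For every $t\ge0$, the functions $\psi_r$ with $\Gamma_t\subseteq\Sigma_r$ restrict to an orthonormal basis of $\C^{\Gamma_t}$.
\end{lem}

\begin{proof}
Fix $m$, and write $\psi^\pm(e)=\psi(e^\pm)$ for $e\in\cE_m$. By spherical symmetry, each of the maps $e\mapsto e^-$ and $e\mapsto e^+$ takes $\cE_m$ onto the corresponding sphere with fibers of equal size. Therefore
\[
(\psi_r^-)_{r\in R_m}\qquad\text{and}\qquad(\psi_s^+)_{s\in R_{m+1}}
\]
are orthonormal families in $\C^{\cE_m}$. By local balance one of the two maps is a bijection, so one of the two families is a basis. Moreover, for $r\ne s$ the orthogonality of $H_r$ and $H_s$ gives
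\[
(\psi_r^-,\psi_s^+)_{\cE_m}=-\frac{\sqrt{|S_m||S_{m+1}|}}{|\cE_m|}\,\big\langle\Delta_d\phi^r_{m-n(r)},\phi^s_{m+1-n(s)}\big\rangle=0.
\]
Take a member of the other family, with index $r$ say, and expand it in the basis. Only a term with index $r$ can be nonzero. So the index $r$ occurs in the basis, and the unit vectors $\psi_r^-$ and $\psi_r^+$ agree up to a phase.

Adjusting the phases of $\phi_1^r,\phi_2^r,\dots$ in turn, we obtain $\psi_r^-=\psi_r^+$ on $\cE_m$ whenever $r\in R_m\cap R_{m+1}$. We may thus extend $\psi_r$ as a constant from each vertex of $\Sigma_r$ to the adjacent open edges, without conflict. On $\cE_m$, the extensions with $r\in R_m\cup R_{m+1}$ are exactly the basis found above.
\end{proof}

The change of phases does not affect \eqref{eq:h}, which involves only $\phi_0^r$. From now on we set $\psi_r=0$ outside $\Sigma_r$.

\subsection{Identifying the Projections}

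\begin{lem}\label{lem:h}
If $x$ is not a vertex, then $h^r(x)=\psi_r(x)/\sqrt{g(|x|)}$.
\end{lem}

\begin{proof}
Let $n=n(r)$. Of the two endpoints of the edge containing $x$, let $w\in S_m$ be the one for which $|m-n|$ is smaller. Then $A:=G_x\cap S_n=G_w\cap S_n$, and $x\in\Sigma_r$ if and only if $r\in R_m$. By spherical symmetry $|A|$ depends only on $|x|$. Counting the pairs $(v,z)\in S_n\times\Gamma_{|x|}$ with $v\in G_z$ in two ways gives $|S_n|\,g_n(|x|)=g(|x|)\,|A|$, so \eqref{eq:h} becomes
\[
\sqrt{g(|x|)}\;h^r(x)=\frac1{|A|}\sum_{v\in A}\psi_r(v).
\]
We must show that this mean is $\psi_r(x)$. If $s\in R_m\cap R_n$, then every monotone path from $w$ to $S_n$ lies in $\Sigma_s$, where $\psi_s$ is locally constant. Hence
\begin{equation}\label{eq:const}
\psi_s|_A\equiv\psi_s(w)=\psi_s(x)\qquad(s\in R_m\cap R_n).
\end{equation}
This settles the case $r\in R_m$.

Suppose $r\notin R_m$, and let $N$ be the restriction of $(-\Delta_d)^{|m-n|}\delta_w$ to $S_n$. Then $N(v)$ is the number of monotone paths from $w$ to $v$, so $N$ has support $A$. Since $\delta_w$ is a combination of the vectors $\phi^s_{m-n(s)}$ with $s\in R_m$, the function $N$ is a combination of the $\psi_s|_{S_n}$ with $s\in R_m\cap R_n$. It is therefore orthogonal to $\psi_r|_{S_n}$ and, by \eqref{eq:const}, constant on $A$. It follows that $\sum_{v\in A}\psi_r(v)=0=\psi_r(x)$.
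\end{proof}

\subsection{Completing the Proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For a function $f$ on $\Gamma$, let $u_r(t)=(f,\psi_r)_{\Gamma_t}$. By Lemma \ref{lem:glue},
\begin{equation}\label{eq:expand}
f(x)=\sum_ru_r(|x|)\,\psi_r(x),\qquad\sum_{x\in\Gamma_t}|f(x)|^2=g(t)\sum_r|u_r(t)|^2,
\end{equation}
and on bounded sets only finitely many terms are nonzero. Integrating in $t$ shows that
\[
U:L^2(\Gamma)\to\bigoplus_rL^2(I_r),\qquad Uf=(y_r)_r,\qquad y_r=\sqrt g\,u_r,
\]
is an isometry. It is onto, since the first formula in \eqref{eq:expand} produces a function with any prescribed coefficients. By Lemma \ref{lem:h}, $P_rf(x)=u_r(|x|)\psi_r(x)$, so $UP_rU^{-1}$ is the projection onto the summand $L^2(I_r)$. This proves (i) and the assertion about supports. The remaining assertions follow once we show that
\begin{equation}\label{eq:goal}
U\Delta U^{-1}=\bigoplus_r\Delta_r.
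\end{equation}
To do so, we rewrite (D1)--(D3) in terms of the $u_r$.

\emph{(D1).} The $\psi_r$ are constant on open edges. Thus $f$ is $H^2$ on every edge if and only if every $u_r$ is $H^2$ on every $(t_m,t_{m+1})$, and then $f''$ has coefficients $u_r''$. In particular, $\|f''\|^2=\sum_r\|y_r''\|^2$, and when this is finite, $U(f'')=(y_r'')_r$.

\emph{(D2).} This holds if and only if every $u_r$ is continuous on $[0,\infty)$ and vanishes outside $I_r$. Indeed, let $f$ be continuous. As $t\to t_m$ from either side, $f|_{\Gamma_t}$, viewed as a function of the edge, tends to the value of $f$ at the endpoint in $S_m$. This limit is $\sum_{s\in R_m}u_s(t_m)\psi_s$, because these $\psi_s$ are locally constant near $S_m$. Hence $u_r(t)\to u_r(t_m)$ for every $r$. By definition $u_r(t)=0$ for $0<t\notin I_r$, and $f(o)=0$ gives $u_r(0)=0$. Conversely, if the $u_r$ are as stated, then every term of the expansion \eqref{eq:expand} is continuous and vanishes at $o$.

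\emph{(D3).} Assume (D1), and let $m\ge1$ and $r\in R_m$, which means $t_m\in I_r$. Since $\psi_r$ equals $\psi_r(v)$ on all the edges at $v\in S_m$,
\[
\sum_{v\in S_m}K_f(v)\overline{\psi_r(v)}=(gu_r')(t_m+)-(gu_r')(t_m-).
\]
These $\psi_r$ form a basis of $\C^{S_m}$. So (D3) holds if and only if, for every $r$, the function $gu_r'$ has no jump at any $t_m\in I_r$.

The absence of jumps in $u_r=y_r/\sqrt g$ and in $gu_r'=\sqrt g\,y_r'$ is precisely \eqref{eq:match}. We conclude that $f\in D(\Delta)$ if and only if $y_r\in D(\Delta_r)$ for all $r$ and $\sum_r\|y_r''\|^2<\infty$, and that in this case $U\Delta f=(\Delta_ry_r)_r$. This is \eqref{eq:goal}.
\end{proof}

\section{Multiplicities and Examples}\label{sec:ex}

The constants $d_m$ in \eqref{eq:match} do not depend on $r$, so the components differ only in their intervals $I_r$. These can be found without constructing any basis. For $0\le j\le k$, let $c(j,k)$ be the number of connected components of $\{x:t_j\le|x|\le t_k\}$.

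\begin{cor}\label{cor:count}
In the setting of Theorem \ref{thm:main}, exactly one $r$ has $n(r)=0$, and its interval is $(0,\infty)$. For $1\le j\le k$, the number of $r$ with $I_r=(t_{j-1},t_{k+1})$ is
\[
c(j,k)-c(j-1,k)-c(j,k+1)+c(j-1,k+1).
\]
The number of $r$ with $n(r)=j$ and $b_r=\infty$ is $\lim_{k\to\infty}\big(c(j,k)-c(j-1,k)\big)$.
\end{cor}

\begin{proof}
Let $0\le j\le k$. On $\{x:t_j\le|x|\le t_k\}$, the functions $\psi_r$ with $r\in R_j\cap R_k$ are locally constant and linearly independent. If $f$ is any locally constant function on this set, then the arguments for (D1) and (D2) show that its coefficients $u_r$ are constant on $[t_j,t_k]$. They therefore vanish unless $r\in R_j\cap R_k$. Hence $|R_j\cap R_k|=c(j,k)$. The claims follow from $c(0,k)=1$ and inclusion--exclusion, in the same way that multiplicities in a persistence diagram are obtained from ranks \cite{CEH}.
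\end{proof}

\subsection{Radial Trees}

Here $c(j,k)=|S_j|$. Besides the radial component, we get $|S_j|-|S_{j-1}|$ components on $(t_{j-1},\infty)$ for each $j\ge1$, and none on bounded intervals. This is the decomposition of \cite{NS,Sol}.

\subsection{Antitrees}

In an antitree, every vertex is joined to all vertices of the next sphere. Let $s_n$ be the sizes of the spheres, and insert a vertex at the midpoint of every edge. This does not change $\Delta$. The new graph is locally balanced, and it is family preserving, the required automorphisms being induced by transpositions of two original vertices in the same sphere.

In the new numbering, $c(2n+1,2n+1)=s_ns_{n+1}$. If $2n$ is the only even integer in $[j,k]$ then $c(j,k)=s_n$, and in all remaining cases $c(j,k)=1$. Corollary \ref{cor:count} gives one component on $(0,\infty)$ and, for each $n\ge1$, exactly $s_n-1$ components on $(t_{2n-2},t_{2n+2})$ and $(s_n-1)(s_{n+1}-1)$ components on $(t_{2n},t_{2n+2})$. Apart from the boundary condition at the root, this agrees with \cite[Theorem 3.5]{KN}.

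\section{Appendix: Proof of Theorem \ref{thm:discrete}}

We follow the strategy of \cite{BrKe}, which is to diagonalize the path counting operators simultaneously. The claim in Step 1 is \cite[Lemma 3.4]{BrKe}.

\begin{proof}[Proof of Theorem \ref{thm:discrete}]
\emph{Step 1: symmetry.} We claim that if $w\in S_m$ and $u,v\in G_w\cap S_n$, then some automorphism fixes $S_m$ pointwise and maps $u$ to $v$. This is trivial for $m=n$. Otherwise, let $u',v'$ be the vertices following $u,v$ on monotone paths to $w$. By induction on $|m-n|$, some automorphism $\tau$ fixes $S_m$ pointwise and maps $u'$ to $v'$. Now $\tau u$ and $v$ have the common neighbor $v'$, and Definition \ref{def:fp} gives an automorphism that fixes $S_m$ pointwise and maps $\tau u$ to $v$. This proves the claim. The case $w=o$ is spherical symmetry.

\emph{Step 2: commutation.} For $v\in S_n$, let $E\delta_v$ be the indicator function of the neighbors of $v$ in $S_{n+1}$, so that $\Delta_d=\deg-E-E^T$. Let $N(u,w)$ be the number of monotone paths from $u$ to $w$, and define symmetric matrices on $\ell^2(S_n)$ by
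\[
\Lambda_{n,m}(u,v)=\sum_{w\in S_m}N(u,w)N(v,w)\qquad(m\ge0).
\]
Thus $\Lambda_{n,m}=(E^T)^{m-n}E^{m-n}$ for $m\ge n$, and $\Lambda_{n,n-1}=EE^T$. Each of these matrices commutes with the action of every automorphism.

Fix $n$, and let $T_m$ be the group of permutations of $S_n$ induced by the automorphisms that fix $S_m$ pointwise. The function $\Lambda_{n,m}\delta_u$ is $T_m$-invariant, and by Step 1 it is supported on the $T_m$-orbit of $u$. By spherical symmetry, the sum of its values does not depend on $u$. Hence $\Lambda_{n,m}$ is a multiple of $\sum_{\tau\in T_m}\tau$, and so it commutes with every $\Lambda_{n,m'}$.

\emph{Step 3: the basis.} The space $Z_n=\ell^2(S_n)\cap\ker E^T$ equals $\ker\Lambda_{n,n-1}$ for $n\ge1$, and $Z_0=\ell^2(S_0)$. By Step 2, $Z_n$ has an orthonormal basis of common eigenvectors of the $\Lambda_{n,m}$, $m\geq 0$. Enumerate the union of these bases as $(\phi_0^r)_r$, with $\phi_0^r\in Z_{n(r)}$. Since $\ell^2(S_m)=E\ell^2(S_{m-1})\oplus Z_m$, induction shows that the vectors $E^k\phi_0^r$ span all finitely supported functions. If $r\ne s$ and $n(r)\le n=n(s)\le m$, then for the relevant eigenvalue $\lambda$,
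\[
\big\langle E^{m-n(r)}\phi_0^r,E^{m-n}\phi_0^s\big\rangle
=\big\langle E^{n-n(r)}\phi_0^r,\Lambda_{n,m}\phi_0^s\big\rangle
=\lambda\big\langle E^{n-n(r)}\phi_0^r,\phi_0^s\big\rangle=0.
\]
The last equality holds because $E^T\phi_0^s=0$ if $n(r)<n$, and because $\phi_0^r\perp\phi_0^s$ if $n(r)=n$.

So the nonzero vectors $E^k\phi_0^r$ form an orthogonal basis of $\ell^2(G)$. In this basis $E$ raises $k$ by one, and hence $E^T$ lowers $k$ by one, up to scalar factors. As the degree is constant on spheres, $\Delta_d^k\phi_0^r-(-E)^k\phi_0^r$ lies in the span of the $E^j\phi_0^r$ with $j<k$. The Gram--Schmidt process therefore returns the normalizations of the nonzero vectors $(-E)^k\phi_0^r$. These are supported on $S_{n(r)+k}$, and we have a discrete decomposition.
\end{proof}

\end{document}
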